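\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sect}[1]{\medskip\begin{center}{\bf #1}\end{center}}
\newcommand{\subsect}[1]{\begin{center}{\it #1}\end{center}}

\begin{document}

\begin{center}
{\Large\bf On holomorphic functions on an arbitrary complex homogeneous supermanifold}
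\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} Vishnyakova gave a sufficient condition for all holomorphic functions on a compact complex homogeneous supermanifold to be constant, and proved it necessary in the split case. We give a necessary and sufficient condition for every connected complex homogeneous supermanifold, compact or not, split or not. More generally, we determine its holomorphic reduction. The main step is to show that a homogeneous supermanifold is holomorphically separable if and only if its underlying manifold is. Whenever the algebra of holomorphic functions is finite dimensional, it is an explicit Grassmann algebra, and the corresponding odd affine space is a direct factor of the supermanifold.

As an application, we answer a question of Winkelmann on holomorphic functions invariant under a Zariski dense subgroup.

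\sect{1. Preliminaries}

\subsect{1.1 Coset superspaces}

Supermanifolds are complex-analytic, in the sense of \cite{Le}, and we keep the notation of \cite{V3}. For a supermanifold $(M,\OO_M)$, the structure sheaf of the manifold $M$ is $\FF_M$, and $f\mapsto f_{\red}$ is the natural map $\OO_M\to\FF_M$. We write $f(x)$ for $f_{\red}(x)$, and $\mathfrak m_x$ for the maximal ideal of $(\OO_M)_x$. Modules over Lie groups are finite dimensional and holomorphic.

We recall some standard facts from \cite{Kos,Kz,V1,V2}. A Lie supergroup $(G,\OO_G)$ is determined by its Harish-Chandra pair $(G,\g)$. Closed subsupergroups correspond to {\it closed subpairs} $(H,\h)$. Here $H\subset G$ is a closed complex Lie subgroup, and $\h\subset\g$ is an $\Ad(H)$-stable subsuperalgebra with $\h_{\bar0}=\Lie H$. Every homogeneous supermanifold is a coset superspace $(G/H,\OO_{G/H})$, where $(H,\h)$ is the stabilizer of a point. The projection $\pi$ of $(G,\OO_G)$ onto it is a submersion, and the tangent space at $o=eH$ is $\g/\h$.

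We let $\g$ act on $\OO_G$ by {\it left} invariant vector fields. If $r_g$ is the right translation by $g\in G$, then
\begin{equation}\label{ad}
r_g^*\circ X\circ(r_g^*)^{-1}=\Ad(g)X,\qquad X\in\g.
\end{equation}
The functions on the coset superspace are the functions invariant under the subsupergroup:
\begin{equation}\label{coset}
\OO_{G/H}(U)=\{f\in\OO_G(\pi^{-1}U)\mid r_h^*f=f,\ Xf=0\ \text{ for all } h\in H,\ X\in\h\}.
\end{equation}

There is an isomorphism of sheaves of superalgebras
\begin{equation}\label{koszul}
\OO_G\simeq\FF_G\otimes\textstyle\bigwedge\g_{\bar1}^*,
\end{equation}
see \cite{Kz} and \cite[Section 2]{V2}. Up to signs, the components of $f$ are the functions $(uf)_{\red}$, where $u$ is an antisymmetrized product of odd right invariant vector fields. These fields commute with $r_g^*$, so right translations act in (\ref{koszul}) on the first factor only.

We consider only connected $M=G/H$. The identity component $G^\circ$ is then transitive on $M$. Therefore {\it we assume throughout that $G$ is connected}. No assumption is made on the components of $H$.

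Let $W$ denote the largest $G$-submodule of $\g_{\bar1}^*$ that vanishes on $\h_{\bar1}$, that is,
\begin{equation}\label{W}
W=\bigl(\g_{\bar1}/\spn(\Ad(G)\h_{\bar1})\bigr)^*.
\end{equation}
Passing from $G=G^\circ H$ to $G^\circ$ does not change $W$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 3 and Proposition 2]{V3}}]\label{old}
Let $M=G/H$ be compact. If $W=0$, then $H^0(\OO_M)=\CC$, and the converse holds if $(M,\OO_M)$ is split. If the $G$-module $\g_{\bar1}$ is completely reducible, then $H^0(\OO_M)\simeq\bigwedge W$. If $\g_{\bar1}$ is completely reducible and $(M,\OO_M)$ is split, then $(\pt,\bigwedge W)$ is a direct factor of $(M,\OO_M)$.
\end{theorem}

Graw \cite{Gr} carried this description of odd functions over to flag domains, which are open orbits of real forms. We stay with complex supergroups, and in Theorem \ref{main} we remove all three hypotheses: compactness, splitness and complete reducibility.

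\subsect{1.2 Holomorphic separability}

We call $(M,\OO_M)$ {\it (holomorphically) separable} if the elements of $H^0(\OO_M)$ separate the points of $M$ and their differentials span $\mathfrak m_x/\mathfrak m_x^2$ for each $x\in M$.

For an ordinary homogeneous manifold $G/H$, the second condition follows from the first. Indeed, let $X\in\g_{\bar0}$ satisfy $(Xf)(e)=0$ for all $f\in H^0(\FF_{G/H})$. Left translations give $Xf=0$. Hence $f(\exp tX)=f(e)$ for all such $f$ and all $t$, and $X\in\h_{\bar0}$.

For any subgroup $S\subset G$ put
$$
\widehat S=\{g\in G\mid f(g)=f(e)\ \text{ for all right $S$-invariant } f\in H^0(\FF_G)\}.
$$
This is the smallest closed complex subgroup that contains $S$ and has a separable coset space. The map $G/H\to G/\widehat H$ is the classical {\it holomorphic reduction}, see \cite{GH}. In particular, $\widehat H=G$ if and only if $H^0(\FF_{G/H})=\CC$.

\subsect{1.3 Generated modules}

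Let $E$ be an $H$-module. The sections of the associated vector bundle over $G/H$ are the holomorphic maps $s:G\to E$ with $s(gh)=h^{-1}s(g)$. We call $E$ {\it generated} if each of its vectors equals $s(e)$ for some section $s$. This means that the bundle is generated by its global sections. We identify characters with one-dimensional modules, and we will use two rules.

\begin{itemize}
\item[(a)] Every $G$-module is generated (take $s(g)=g^{-1}v$). Quotients, tensor products and exterior powers of generated modules are generated.
\item[(b)] Let $E$ be an $H$-submodule of a $G$-module $V$. If $\det E$ or $(V/E)^*$ is generated, then so is $E$.
\end{itemize}
Rule (a) is clear. Rule (b) follows from it, because $E^*$ is a quotient of $V^*$ and, for $E\neq0$,
$$
E\simeq\textstyle\bigwedge^{\dim E-1}E^*\otimes\det E,\qquad \det E\simeq\det V\otimes\det(V/E)^*.
$$

\sect{2. Holomorphic functions on a complex homogeneous supermanifold with arbitrary reduction}

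\subsect{2.1 The component group of the stabilizer}

Subsections 2.1 and 2.2 concern ordinary manifolds. In both of them, {\it $M=G/H$ is a separable homogeneous manifold} of dimension $n$. All assertions are trivial for $n=0$, so let $n\geq1$. Put
$$
\widetilde M=G/H^\circ,\qquad \tilde o=eH^\circ,\qquad \Gamma=H/H^\circ.
$$
The group $\Gamma$ acts on $\widetilde M$ from the right as the deck group of the covering $p:\widetilde M\to M$.

Choose a holomorphic map $f=(f_1,\dots,f_n):M\to\CC^n$ and fundamental vector fields $v_1,\dots,v_n$ of the $G$-action such that $f(o)=0$ and $(v_if_j)(o)=\delta_{ij}$. Put $\Delta=\det(v_if_j)$.

\begin{lemma}\label{stein}
The open set $U=\{\Delta\neq0\}\subset M$ is Stein.
\end{lemma}

\begin{proof}
The manifold $U$ is connected and separable, and $f:U\to\CC^n$ is locally biholomorphic. By the theorem on envelopes of holomorphy of Riemann domains \cite[Section 5.4]{Ho}, $U$ is an open subset of a connected Stein manifold $U'$ such that all holomorphic functions on $U$ extend to $U'$ and the extension of $f$ is locally biholomorphic. It suffices to show that $U$ is closed in $U'$.

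Every fundamental field $v=\sum(vf_j)\,\partial/\partial f_j$ extends from $U$ to $U'$. Since $1/\Delta$ extends, the extension $\Delta'$ of $\Delta$ has no zeros. Thus $v_1,\dots,v_n$ form a frame on $U'$.

Let $y\in U'$ lie in the closure of $U$. The time one flows of the fields $\sum t_iv_i$, with $t\in\CC^n$ small, move $y$ over a full neighbourhood of $y$. Hence some fundamental field $v$ has an integral curve $c':[0,1]\to U'$ with $c'(0)\in U$ and $c'(1)=y$. On $M$ the field $v$ is complete. Let $c:[0,1]\to M$ be its integral curve with $c(0)=c'(0)$.

The interval $I=\{t\mid c([0,t])\subset U\}$ is open in $[0,1]$, and $c=c'$ on $I$. At $t_0=\sup I$, continuity gives $\Delta(c(t_0))=\Delta'(c'(t_0))\neq0$, so $t_0\in I$. Therefore $I=[0,1]$ and $y=c(1)\in U$.
\end{proof}

We need the $L^2$ existence theorem of H\"ormander in the following form \cite[Section 5]{De}. Let $(Z,\omega)$ be an $n$-dimensional Stein K\"ahler manifold, and let $\varphi$ be plurisubharmonic with $i\partial\bar\partial\varphi\geq\omega$. If $\beta$ is a $\bar\partial$-closed $(n,1)$-form with $\int|\beta|^2e^{-\varphi}\omega^n<\infty$, then $\beta=\bar\partial\alpha$ for an $(n,0)$-form $\alpha$ with $\int e^{-\varphi}|\alpha\wedge\bar\alpha|<\infty$.

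On coverings of Stein manifolds, functions like the one in the next lemma are well known, cf.\ \cite{Br}. Our $M$ need not be Stein.

\begin{lemma}\label{peak}
There is a holomorphic function $F$ on $\widetilde M$ such that $F(\tilde o)=1$, $F(\tilde o\gamma)=0$ for $\gamma\neq1$, and $\sum_{\gamma\in\Gamma}|F(x\gamma)|$ converges uniformly on compact sets. Every unitary character of $\Gamma$ is a generated $H$-module.
\end{lemma}

\begin{proof}
An unramified covering of a Stein manifold is Stein \cite{St}, so $Z=p^{-1}(U)$ is Stein. We lift $f$ and the $v_i$ to $\widetilde M$. Choose a smooth function $\psi$, equal to $1$ near $\tilde o$, with compact support in an open subset of $Z$ on which $f$ is injective. Put
$$
\eta=df_1\wedge\dots\wedge df_n,\quad \omega=i\partial\bar\partial|f|^2,\quad \varphi=|f|^2+n\log|f|^2,\quad \beta=\bar\partial(\psi\eta).
$$
The support of $\beta$ is compact and contains no zero of $f$. So the existence theorem gives a solution $\alpha$, and $\sigma=\psi\eta-\alpha$ is a holomorphic $n$-form on $Z$. In particular $\alpha$ is smooth. As $e^{-\varphi}$ is not integrable near any zero of $f$ in $Z$, the form $\alpha$ vanishes at all points $\tilde o\gamma$.

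For compact $K\subset M$, the function $\varphi$ is bounded above on $p^{-1}(K)$. Hence
\begin{equation}\label{L2}
\int_{Z\cap p^{-1}(K)}|\sigma\wedge\bar\sigma|<\infty.
\end{equation}
Locally square integrable holomorphic $n$-forms extend across hypersurfaces, so $\sigma$ is holomorphic on $\widetilde M$. The function $F_0=\sigma(v_1,\dots,v_n)$ equals $1$ at $\tilde o$ and $0$ at the other points of $\tilde o\Gamma$.

The $\Gamma$-translates of a small coordinate ball $B\subset\widetilde M$ are disjoint, and the $v_i$ are $\Gamma$-invariant. Thus (\ref{L2}) gives $\sum_\gamma\int_B|F_0(x\gamma)|^2<\infty$, the integrals being taken with respect to Lebesgue measure. By the mean value inequality, $\sum_\gamma\sup_{x\in B'}|F_0(x\gamma)|^2<\infty$ for $B'\Subset B$. We take $F=F_0^2$.

If $\nu$ is a unitary character of $\Gamma$, then $s(x)=\sum_\gamma\nu(\gamma)F(x\gamma)$ is holomorphic, $s(x\gamma)=\nu(\gamma)^{-1}s(x)$ and $s(\tilde o)=1$.
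\end{proof}

For solvable $G$, Huckleberry and Oeljeklaus \cite{HO} proved that $\Gamma$ is virtually nilpotent. The next proposition is the substitute that we need for general $G$. Its proof combines the three circles theorem with Siegel's classical device of counting Taylor coefficients. Fundamental groups of Oka manifolds, a class containing all complex homogeneous manifolds, are a subject of the recent preprint \cite{GKW}. We have not compared the proposition with the results there and claim no priority for it.

\begin{proposition}\label{growth}
Every finitely generated subgroup of $\Gamma$ has subexponential growth. That is, $|\Sigma^l|^{1/l}\to1$ as $l\to\infty$ for every finite set $\Sigma\subset\Gamma$ containing $1$.
\end{proposition}

\begin{proof}
Fix a compact coordinate ball $B_1=\{|z|\leq1\}\subset\widetilde M$ centred at $\tilde o$, and let $B=\{|z|\leq1/2\}$. Consider the entire map
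$$
\Psi:(\Lie G)^m\to\widetilde M,\qquad \Psi(X_1,\dots,X_m)=\exp X_1\cdots\exp X_m\cdot\tilde o.
$$
Let $Q_\tau$ be the image under $\Psi$ of the closed ball of radius $\tau$ about $0$. As $G$ is connected, we can choose $m$ and $0<\tau_0<\tau_1$ so that $Q_{\tau_0}\subset B$ and $B\Sigma\subset Q_{\tau_1}$.

Fix $0<\theta<1$. Define $\tau_2$ by $\tau_1=\tau_0^\theta\tau_2^{1-\theta}$, and put $K=B_1\cup Q_{\tau_2}$. Let $\Phi$ be holomorphic on $\widetilde M$ with $|\Phi|\leq1$ on $K$. The three circles theorem, applied to $\Phi\circ\Psi$ on the complex lines through $0$, gives
$$
\max_{B\Sigma}|\Phi|\leq(\max_B|\Phi|)^\theta.
$$
If $|\Phi|\leq1$ on all of $K\Gamma$, this applies to each function $x\mapsto\Phi(x\gamma)$. By induction we then get
\begin{equation}\label{chain}
\max_{B\Sigma^l}|\Phi|\leq(\max_B|\Phi|)^{\theta^l}.
\end{equation}

Take $F$ from Lemma \ref{peak} and put $C=\max_{x\in K}\sum_\gamma|F(x\gamma)|$. This constant does not depend on $l$. Let $k\geq0$ be the largest integer with $k^n<|\Sigma^l|$. There are at most $k^n$ monomials of degree less than $k$ in $n$ variables. So there are numbers $a_\gamma$, $\gamma\in\Sigma^l$, with $\max|a_\gamma|=1$, such that
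$$
\Phi(x)=C^{-1}\sum_{\gamma\in\Sigma^l}a_\gamma F(x\gamma^{-1})
$$
vanishes to order at least $k$ at $\tilde o$. We have $|\Phi|\leq1$ on $K\Gamma$, and $\Phi(\tilde o\gamma)=a_\gamma/C$ for $\gamma\in\Sigma^l$. The Schwarz lemma gives $|\Phi|\leq2^{-k}$ on $B$. Now (\ref{chain}) yields $C^{-1}\leq2^{-k\theta^l}$, whence
$$
|\Sigma^l|\leq(k+1)^n\leq(1+\theta^{-l}\log_2C)^n.
$$
Thus $\limsup|\Sigma^l|^{1/l}\leq\theta^{-n}$. It remains to let $\theta\to1$.
\end{proof}

We do not assume that $\Gamma$ is finitely generated. To deal with this we use a maximality argument as in \cite{Wi}.

\begin{lemma}\label{nilp}
Let $\rho:\Gamma\to\GL_d(\CC)$ be a homomorphism. The Zariski closure of $\rho(\Gamma)$ has a connected nilpotent normal algebraic subgroup $R$ that contains a positive power of each element of $\rho(\Gamma)$.
\end{lemma}

\begin{proof}
By the theorems of Tits \cite{Ti}, Milnor \cite{Mi} and Wolf \cite{Wo}, a finitely generated subgroup of $\GL_d(\CC)$ either has exponential growth or has a nilpotent subgroup of finite index. For a finitely generated $\Lambda\subset\rho(\Gamma)$, Proposition \ref{growth} excludes the first case. So the identity component $R_\Lambda$ of the Zariski closure of $\Lambda$ is nilpotent.

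Choose $\Lambda$ with $\dim R_\Lambda$ maximal, and put $R=R_\Lambda$. For $a\in\rho(\Gamma)$ we have $R_{\langle\Lambda,a\rangle}=R$. Hence $R$ is normal and of finite index in the Zariski closure of $\langle\Lambda,a\rangle$. Thus $a$ normalizes $R$ and has a positive power in $R$. Finally, the normalizer of $R$ is Zariski closed.
\end{proof}

\subsect{2.2 Homogeneous subbundles of trivial bundles}

For algebraic groups, Bia\l ynicki-Birula, Hochschild and Mostow \cite{BHM} showed that $G/H$ is quasi-affine if and only if every rational $H$-module embeds in a rational $G$-module. The following theorem takes the place of their result in the analytic setting.

\begin{theorem}\label{gen}
If the manifold $G/H$ is separable, then every $H$-submodule $E$ of a $G$-module $V$ is generated.
\end{theorem}

\begin{proof}
By rule (b) we may replace $E\subset V$ by $\det E\subset\bigwedge^{\dim E}V$. So let $E$ be a line, on which $H$ acts by a character $\chi$.

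We first deal with $H^\circ$. The differentials of global functions show that $(\g_{\bar0}/\h_{\bar0})^*$ is generated. By (b), so is $\h_{\bar0}$. The submodule
$$
V_\chi=\{v\in V\mid Xv=d\chi(X)v\ \text{ for all }X\in\h_{\bar0}\}\supset E
$$
is the kernel of the $H$-equivariant map
$$
V\to\h_{\bar0}^*\otimes V,\qquad v\mapsto\bigl(X\mapsto Xv-d\chi(X)v\bigr).
$$
Hence $(V/V_\chi)^*$ is a quotient of $\h_{\bar0}\otimes V^*$. By (a) and (b), $V_\chi$ is generated.

The representation $\rho(h)=\chi(h)^{-1}h|_{V_\chi}$ is trivial on $H^\circ$, so it is a representation of $\Gamma$. Let $R$ be given by Lemma \ref{nilp}. Being connected and nilpotent, $R$ is the direct product of its unique maximal torus $T$ and a unipotent group. Write $V_\chi=V'\oplus V''$, where $V'$ is the space of $T$-fixed vectors and $V''$ is the sum of the other weight spaces. Since $\rho(\Gamma)$ normalizes $T$, both summands are $H$-submodules. So $V'$ is a quotient of $V_\chi$ and is generated.

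The group $\rho(\Gamma)$ fixes $E$ pointwise, hence so does $T$. Thus $d=\dim V'\geq1$. The group $R$ acts unipotently on $V'$, so the values of the character $\nu=\det(\rho|_{V'})$ are roots of unity.

We now have three generated characters: $\chi^d\nu=\det V'$, the character $\nu^{-1}$ (by Lemma \ref{peak}), and $\chi^{-1}=E^*$ (a quotient of $V^*$). Therefore
$$
\chi=(\chi^d\nu)\cdot\nu^{-1}\cdot(\chi^{-1})^{d-1}
$$
is generated.
\end{proof}

\subsect{2.3 Separable homogeneous supermanifolds}

For algebraic supergroups, Masuoka and Zubkov \cite[Corollary 8.15]{MZ} proved that a coset superspace is affine exactly when its even part is. We prove the corresponding statement for holomorphic separability. The way we clear denominators is modelled on van den Essen's computation of the invariants of an additive group action \cite{Es}.

\begin{theorem}\label{sep}
A connected homogeneous supermanifold $(M,\OO_M)$ is separable if and only if the manifold $M$ is separable.
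\end{theorem}

\begin{proof}
Necessity is clear. Assume that $M=G/H$ is separable, and let $X_1,\dots,X_k$ be a basis of $\h_{\bar1}$.

Let $(M,\OO'_M)$ be the coset superspace of the subpair $(H,\h_{\bar0})$, and put $A'=H^0(\OO'_M)$. The sheaf $\OO'_M$ consists of the functions fixed by all $r_h^*$, $h\in H$. By (\ref{koszul}), $\OO'_M=\FF_M\otimes\bigwedge\g_{\bar1}^*$, so $(M,\OO'_M)$ is separable. The inclusion $\OO_M\subset\OO'_M$ defines an equivariant morphism whose differential at $o$ is the projection $\g/\h_{\bar0}\to\g/\h$. This morphism is therefore a submersion, and locally on $M$
\begin{equation}\label{local}
\OO'_M=\OO_M\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_k)
\end{equation}
for suitable odd functions $\eta_l$.

{\it Step 1. Global vector fields along the fibres.} By Theorem \ref{gen}, the $H$-module $\h_{\bar1}\subset\g_{\bar1}$ is generated. Choose holomorphic maps $s_i=\sum_l s_{il}X_l:G\to\h_{\bar1}$ with
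$$
s_i(gh)=\Ad(h)^{-1}s_i(g),\qquad s_i(e)=X_i.
$$
Using (\ref{koszul}), define odd vector fields $D_i=\sum_l(s_{il}\otimes1)X_l$ on $(G,\OO_G)$. By (\ref{ad}) they commute with $r_h^*$ for $h\in H$, so they act on $\OO'_M$. By (\ref{coset}) they annihilate $\OO_M$.

Choose $\xi_1,\dots,\xi_k\in1\otimes\g_{\bar1}^*\subset A'$ with $(X_i\xi_j)(e)=\delta_{ij}$. The functions $D_i\xi_j$ are even. Put
$$
\Delta=\det(D_i\xi_j)\in A',\qquad U=\{x\in M\mid\Delta(x)\neq0\}.
$$
Since $\Delta(o)=1$, the open set $U$ contains $o$ and is dense.

{\it Step 2. A projection onto $\OO_M$ over $U$.} In the notation of (\ref{local}), $D_i\xi_j=\sum_l(D_i\eta_l)\,\partial\xi_j/\partial\eta_l$. So the matrix $(\partial\xi_j/\partial\eta_l)$ is invertible over $U$, and the inverse function theorem gives
$$
\OO'_M|_U=\OO_M|_U\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_k).
$$
Let $\partial_j=\partial/\partial\xi_j$ with respect to this decomposition. Then
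$$
P=(1-\xi_1\partial_1)\cdots(1-\xi_k\partial_k):\ \OO'_M|_U\to\OO_M|_U
$$
is the algebra homomorphism that fixes $\OO_M|_U$ and sends each $\xi_j$ to $0$.

{\it Step 3. Clearing denominators.} We have $D_i=\sum_j(D_i\xi_j)\partial_j$. By Cramer's rule, $\Delta\partial_j$ is a linear combination of the $D_i$ with coefficients in $A'$, so it preserves $A'|_U$. For $f\in A'$ and $m\geq2$ it follows that
$$
\partial_j(\Delta^mf)=m\Delta^{m-2}(\Delta\partial_j\Delta)f+\Delta^{m-1}(\Delta\partial_jf)\in\Delta^{m-2}A'|_U.
$$
Applying this $k$ times, we find $f^\sharp\in A'$ with
$$
f^\sharp|_U=P(\Delta^{2k}f).
$$
In each chart (\ref{local}), the derivatives $\partial f^\sharp/\partial\eta_l$ vanish over the dense set $U$, and hence everywhere. Thus $f^\sharp\in H^0(\OO_M)$. Since $P$ does not change reductions, $(f^\sharp)_{\red}=\Delta_{\red}^{2k}f_{\red}$ on $U$, and hence on $M$.

{\it Step 4. Separation.} Given $x\neq o$, take $f\in A'$ with $f(o)=1$ and $f(x)=0$. Then $f^\sharp(o)=1$ and $f^\sharp(x)=0$.

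Let $\mathfrak m'_o$ be the maximal ideal of $(\OO'_M)_o$. Given $\phi\in\mathfrak m_o$, take $f\in A'$ with $f\equiv\phi$ modulo $(\mathfrak m'_o)^2$. Then also $\Delta^{2k}f\equiv\phi$ modulo $(\mathfrak m'_o)^2$. Applying $P$, we get $f^\sharp\equiv\phi$ modulo $\mathfrak m_o^2$. So both conditions of separability hold at $o$, and by homogeneity they hold everywhere.
\end{proof}

\subsect{2.4 The main result}

Now let $(M,\OO_M)=(G/H,\OO_{G/H})$ be arbitrary, and regard $A=H^0(\OO_M)$ as a subalgebra of $H^0(\OO_G)$. Imitating the classical holomorphic reduction, put
$$
J=\{g\in G\mid r_g^*f=f\ \text{ for all }f\in A\},\qquad
\mathfrak j=\{X\in\g\mid XA=0\}.
$$

\begin{lemma}\label{hull}
The pair $(J,\mathfrak j)$ is a closed subpair containing $(H,\h)$, we have $H^0(\OO_{G/J})=A$, and the manifold $G/J$ is separable.
\end{lemma}

\begin{proof}
By (\ref{coset}), the algebra $A$ is stable under left translations and under right invariant vector fields. We claim that
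\begin{equation}\label{J}
J=\{g\in G\mid f(g)=f(e)\ \text{ for all }f\in A\}.
\end{equation}
One inclusion is obvious. Let $g$ belong to the right-hand side, let $f\in A$, and let $u$ be a product (possibly empty) of right invariant vector fields. As $u$ commutes with $r_g^*$ and $uf\in A$, we have
$$
\bigl(u(r_g^*f-f)\bigr)(e)=(uf)(g)-(uf)(e)=0.
$$
Right invariant fields generate the tangent sheaf, so $r_g^*f-f$ has zero Taylor series at $e$. Since $G$ is connected, $r_g^*f=f$. This proves (\ref{J}).

Thus $J$ is a closed analytic subgroup. For $X\in\g_{\bar0}$ we have $\frac{d}{dt}r^*_{\exp tX}f=r^*_{\exp tX}Xf$, so $\Lie J=\mathfrak j_{\bar0}$. Clearly $\mathfrak j$ is a subsuperalgebra, and it is $\Ad(J)$-stable by (\ref{ad}). Formula (\ref{coset}) shows that $(J,\mathfrak j)$ contains $(H,\h)$ and that $H^0(\OO_{G/J})=A$. Finally, suppose that $f(g_1)=f(g_2)$ for all $f\in A$. Applying this to left translates, we get $g_1^{-1}g_2\in J$ from (\ref{J}).
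\end{proof}

Lemma \ref{hull} defines $(J,\mathfrak j)$ through the unknown algebra $A$. Theorem \ref{sep} allows us to compute this pair using only linear algebra in $\g$ and the classical operation $S\mapsto\widehat S$. Put $Y_0=\h_{\bar1}$, and for $i\geq0$ let
\begin{equation}\label{iter}
S_i=\bigl\langle H,\ \exp[Y_i,Y_i]\bigr\rangle,\qquad J_i=\widehat{S_i},\qquad Y_{i+1}=\spn(\Ad(J_i)Y_i).
\end{equation}
Here $[Y_i,Y_i]\subset\g_{\bar0}$ is the linear span of the brackets. The subspaces $Y_i\subset\g_{\bar1}$ increase. Let $q$ be the first index with $Y_{q+1}=Y_q$. It is at most the odd dimension of $(M,\OO_M)$.

\begin{theorem}\label{main}
Let $(M,\OO_M)$ be any $(G,\OO_G)$-homogeneous supermanifold, with $G$ connected, and let $(H,\h)$ be the stabilizer of a point.

$1.$ We have $(J,\mathfrak j)=(J_q,\Lie J_q\oplus Y_q)$. This is the smallest closed subpair containing $(H,\h)$ whose ordinary coset manifold is separable. The supermanifold $(G/J,\OO_{G/J})$ is separable, and
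$$
H^0(\OO_M)=H^0(\OO_{G/J}).
$$

$2.$ $H^0(\OO_M)=\CC$ if and only if $J_q=G$ and $Y_q=\g_{\bar1}$.

$3.$ The algebra $H^0(\OO_M)$ is finite dimensional if and only if $J_q=G$. In this case, with $W$ given by $(\ref{W})$,
$$
H^0(\OO_M)\simeq\textstyle\bigwedge W,\qquad (M,\OO_M)\simeq(\pt,\bigwedge W)\times(N,\OO_N),
$$
where $(N,\OO_N)=(J/H,\OO_{J/H})$ is homogeneous and $H^0(\OO_N)=\CC$.
\end{theorem}

\begin{proof}
Call a closed subpair $(K,\mathfrak k)\supset(H,\h)$ {\it admissible} if the manifold $G/K$ is separable. For such a pair, $Y_i\subset\mathfrak k_{\bar1}$ implies in turn $S_i\subset K$, $J_i\subset K$ and $Y_{i+1}\subset\mathfrak k_{\bar1}$. By induction, $J_q\subset K$ and $Y_q\subset\mathfrak k_{\bar1}$.

Put $\mathfrak j_q=\Lie J_q\oplus Y_q$. The space $Y_q$ is $\Ad(J_q)$-stable, and $[Y_q,Y_q]\subset\Lie J_q$. So $(J_q,\mathfrak j_q)$ is an admissible subpair, and it is the smallest one. By Lemma \ref{hull}, it is contained in $(J,\mathfrak j)$.

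By Theorem \ref{sep}, the coset superspace of $(J_q,\mathfrak j_q)$ is separable. Its global functions lie in $A$. Hence they do not distinguish a point $g\in J$ from $e$, and they are annihilated by every $X\in\mathfrak j$. Separability forces $g\in J_q$ and $X\in\mathfrak j_q$. Together with Lemma \ref{hull}, this proves the first statement.

We turn to the third one. If $J\neq G$, then by (\ref{J}) some $f\in A$ has a non-constant reduction. Its powers are linearly independent, so $\dim A=\infty$.

Let $J=G$. Then $Y_q$ is a $G$-submodule containing $\h_{\bar1}$, and by (\ref{iter}) it equals $\spn(\Ad(G)\h_{\bar1})$. The supermanifold $\mathcal B=(G/J,\OO_{G/J})$ has a single point and the purely odd cotangent space $W$. Thus $\mathcal B\simeq(\pt,\bigwedge W)$ and $A\simeq\bigwedge W$.

The submersion $(G,\OO_G)\to\mathcal B$ has a local section $\sigma$ through $e$. This section is global, because $\mathcal B$ has one point. Let $\iota:(N,\OO_N)\to(M,\OO_M)$ be the natural immersion, and let $\nu$ be the action of $(G,\OO_G)$ on $(M,\OO_M)$. Consider
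$$
\Theta=\nu\circ(\sigma\times\iota):\ \mathcal B\times(N,\OO_N)\to(M,\OO_M).
$$
The reduction of $\Theta$ is the identity of $M$. Its restriction to the second factor is $\iota$. Its composition with the equivariant projection $(M,\OO_M)\to\mathcal B$ is the projection onto the first factor. So the differential of $\Theta$ is everywhere injective. The dimensions agree, hence $\Theta$ is an isomorphism. Now $A\simeq\bigwedge W\otimes H^0(\OO_N)$, and comparing dimensions gives $H^0(\OO_N)=\CC$.

The second statement follows, since for $J_q=G$ we have $W=(\g_{\bar1}/Y_q)^*$.
\end{proof}

If $H^0(\FF_M)=\CC$, then already $J_0=G$. This gives the following extension of Theorem \ref{old}.

\begin{corollary}
Let $(M,\OO_M)$ be homogeneous with $H^0(\FF_M)=\CC$, for instance with $M$ compact and connected. Then $H^0(\OO_M)\simeq\bigwedge W$, and $(\pt,\bigwedge W)$ is a direct factor of $(M,\OO_M)$. In particular, $H^0(\OO_M)=\CC$ if and only if $W=0$.
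\end{corollary}

The corollary uses Theorem \ref{sep} only for a one-point manifold, where it is trivial. The results of 2.1--2.3 are needed for the general case. The next example shows that in general no criterion can depend only on the groups $H\subset G$ and the modules $\h_{\bar1}\subset\g_{\bar1}$. It also shows that $q$ is unbounded.

\begin{example}
Fix $m\geq1$. For $1\leq i\leq m$, let $V_i=\CC^3$ carry a non-degenerate symmetric form. Let $L_i=\SO(V_i)$, and let $T_i=\CC^*$ have Lie algebra $\CC z_i$. Put
$$
G=L_1\times\dots\times L_m\times T_1\times\dots\times T_m,\qquad \g_{\bar1}=V_1\oplus\dots\oplus V_m,
$$
with the $T_i$ acting trivially. Define $[v,w]=(v,w)z_i$ for $v,w\in V_i$, and $[V_i,V_j]=0$ for $i\neq j$. This is a Harish-Chandra pair.

Choose isotropic lines $\ell_i\subset V_i$. The stabilizer $B_i\subset L_i$ of $\ell_i$ acts on it by a character $\alpha_i$. Put
$$
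H=\{(b_1,\dots,b_m;\ \alpha_2(b_2),\dots,\alpha_m(b_m),1)\mid b_i\in B_i\},\qquad \h_{\bar1}=\ell_1\oplus\dots\oplus\ell_m.
$$
Let $C\subset\CC^3$ be the isotropic cone without its vertex. For $0\leq i<m$,
$$
G/(HT_1\cdots T_i)\simeq(\mathbb P^1)^{i+1}\times C^{m-1-i}\times\CC^*,
$$
while $G/(HT_1\cdots T_m)\simeq(\mathbb P^1)^m$. The holomorphic reduction collapses exactly the factors $\mathbb P^1$. By induction,
$$
Y_i=V_1+\dots+V_i+\h_{\bar1},\qquad S_i=HT_1\cdots T_i\qquad(0\leq i\leq m),
$$
with $J_i=S_iL_1\cdots L_{i+1}$ for $i<m$ and $J_m=G$. So $q=m$ and $H^0(\OO_M)=\CC$, although $M=\mathbb P^1\times C^{m-1}\times\CC^*$ has non-constant holomorphic functions.

If the bracket on $\g_{\bar1}$ is replaced by zero, the groups and modules stay the same. But then $J_q=\widehat H\neq G$, and $H^0(\OO_M)$ is infinite dimensional.
\end{example}

\sect{3. Holomorphic functions in the case of a Zariski dense stabilizer}

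Let $G$ be a connected complex linear algebraic group with commutator subgroup $G'$. Winkelmann \cite{Wi} asked whether the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G/G'$ is reductive;
\item[(ii)] for every Zariski dense subgroup $S\subset G$, all $S$-invariant holomorphic functions on $G$ are constant.
\end{itemize}
For reductive $G$, condition (ii) is due to Barth and Otte \cite{BO}. Winkelmann observed that (ii) implies (i). He proved the converse when $G$ is solvable \cite[Theorem 1]{Wi}, and when semisimple elements are dense in $G'$. The case of Margulis' free discrete subgroups of $\SL_2(\CC)\ltimes\CC^3$ was left open there, and we know of no later solution.

\begin{theorem}\label{dense}
Conditions {\rm(i)} and {\rm(ii)} are equivalent for every connected complex linear algebraic group $G$.
\end{theorem}

\begin{proof}
Assume (i), let $S$ be Zariski dense, and put $K=\widehat S$. The subspace $\Lie K$ is $\Ad(S)$-stable, hence is an ideal. The adjoint representation $\rho$ of $G$ on $\Lie G/\Lie K$ is rational and trivial on $K^\circ$. Its image $Q$ is a connected algebraic group in which $\rho(K)$ is Zariski dense.

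We apply Lemma \ref{nilp} to the separable manifold $G/K$. It gives a nilpotent normal algebraic subgroup $R\subset Q$ such that every element of the image of $K$ in $Q/R$ has finite order. By Schur's theorem \cite[\S36]{CR}, a periodic complex linear group has an abelian subgroup of finite index. Since the image of $K$ is dense and $Q/R$ is connected, $Q/R$ is abelian. So $Q$ is solvable, and therefore so is $G/K^\circ$.

It follows that $K$ contains the last term $L$ of the derived series of $G$, which is a normal algebraic subgroup. The algebraic group $G/L$ is solvable and satisfies (i), and $K/L$ is Zariski dense in it. By the solvable case quoted above, $H^0(\FF_{G/K})=\CC$. As $G/K$ is separable, $K=G$. This is (ii).
\end{proof}

\begin{corollary}
Let $(M,\OO_M)=(G/H,\OO_{G/H})$, where $G$ is connected and linear algebraic, $G/G'$ is reductive, the module $\g_{\bar1}$ is rational, and $H$ is Zariski dense. Then $H^0(\OO_M)\simeq\bigwedge(\g_{\bar1}/\h_{\bar1})^*$.
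\end{corollary}

\begin{proof}
Theorem \ref{dense} gives $J_0=G$. By density, $\h_{\bar1}$ is a $G$-submodule, so $W=(\g_{\bar1}/\h_{\bar1})^*$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
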